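\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}_k^n}
\newcommand{\DD}{\boldsymbol{DD}_k^n(r)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{derivativelemma}[theorem]{Derivative Lemma}
\newtheorem{looplemma}[theorem]{Short Loop Lemma}
\newtheorem{bundlelemma}[theorem]{Bundle Lemma}
\newtheorem{disklemma}[theorem]{Disk Lemma}

\begin{document}

\title[Manifolds with Almost Maximal Volume]{A Short Proof of the Smooth
Classification of Manifolds with Almost Maximal Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

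\begin{abstract}
Pro, Sill and Wilhelm proved that a closed manifold with sectional curvature
$\geq k$, radius $\leq r$, and almost the volume of an $r$--ball of constant
curvature $k$ is diffeomorphic to $S^n$ or $\R P^n$. We give a simpler proof.
Like theirs, it starts from Grove and Petersen's list of limit spaces. From
there it needs only Toponogov's theorem, volume comparison, and classical
differential topology. One construction covers both diffeomorphism types in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{radius} of a closed, connected Riemannian $n$--manifold $M$ is
\[
\rad M=\min_{p\in M}\max_{x\in M}\dist(p,x).
\]
Write $\D(r)$ for a closed $r$--ball in the simply connected $n$--dimensional
space form of curvature $k$. If $\sec M\geq k$ and $\rad M\leq r$, then
$\vol M\leq\vol\D(r)$ by Bishop's inequality. Grove and Petersen found the
homeomorphism type of $M$ when equality almost holds \cite{GP}. Our purpose is
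to simplify the proof of the smooth version of their result, which is due to
Pro, Sill and Wilhelm \cite{PSW}.

\begin{maintheorem}
For each $n\in\mathbb N$, $k\in\R$ and $r>0$ there is an $\varepsilon>0$ with
the following property. If a closed Riemannian $n$--manifold $M$ satisfies
\[
\sec M\geq k,\qquad \rad M\leq r,\qquad \vol M\geq\vol\D(r)-\varepsilon,
\]
then $M$ is diffeomorphic to $S^n$ or $\R P^n$.
\end{maintheorem}

The case $n=1$ is trivial, so let $n\geq2$. The extremal spaces are built from
doubles of convex sets. In the next two definitions, $r\leq\pi/(2\sqrt k)$ if
$k>0$.

\begin{definition}
\textbf{(Purse)} Cut $\D(r)$ in half along a totally geodesic hyperplane through
its center. The purse $P^n_{k,r}$ is the double of one half, with its length
metric.
\end{definition}

\begin{definition}
\textbf{(Crosscap)} The double disk $\DD$ is the double of $\D(r)$. Let $A$ be
its isometric involution $(x,\pm)\mapsto(-x,\mp)$, where the sign labels the
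copy of $\D(r)$. The crosscap is $C^n_{k,r}=\DD/A$.
\end{definition}

As in \cite{PSW}, we take the following convergence theorem as our starting
point.

\begin{theorem}[Grove--Petersen \cite{GP}]\label{limits}
Let $M_\alpha$ be closed Riemannian $n$--manifolds with $\sec M_\alpha\geq k$,
$\rad M_\alpha\leq r$ and $\vol M_\alpha\to\vol\D(r)$.

\noindent 1. If $k\leq0$ or $r\leq\pi/(2\sqrt k)$, then a subsequence converges
in the Gromov--Hausdorff sense to $P^n_{k,r}$ or to $C^n_{k,r}$.

\noindent 2. Otherwise $r\geq\pi/\sqrt k$, and $M_\alpha$ converges to the round
sphere of curvature $k$.
\end{theorem}

For the convergence in Part 2, see also \cite{Col}. The round sphere is the
double of a hemisphere, so it is a double disk. If the Main Theorem failed, we
could apply Theorem \ref{limits} to counterexamples with $\varepsilon\to0$. It
therefore suffices to prove two stability theorems, in both of which the
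$M_\alpha$ are closed Riemannian $n$--manifolds with $\sec M_\alpha\geq k$.

\begin{theorem}\label{sphere}
If $M_\alpha$ converges to $P^n_{k,r}$ or to $\DD$, then $M_\alpha$ is
diffeomorphic to $S^n$ for large $\alpha$.
\end{theorem}

\begin{theorem}\label{crosscap}
If $M_\alpha$ converges to $C^n_{k,r}$, then $M_\alpha$ is diffeomorphic to
$\R P^n$ for large $\alpha$.
\end{theorem}

In \cite{PSW} the three limits are handled in three different ways. The round
sphere is quoted from \cite{OSY}, and the crosscap from the stability theorem
\cite[Theorem 6.1]{KMS}. The argument for the purse uses the strainer calculus
of \cite{BGP}, Perelman's Stability Theorem and the Strong Gluing Theorem
\cite{Kap}, and the vanishing of a Gromoll group, with extra steps for $n\leq3$
and $n=4$. A second proof for the crosscap \cite{PSW2} uses Perelman's theorem,
the $s$--cobordism theorem, and a separate argument in dimension four. For
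extensions to other limit spaces, see \cite{Pro,PW}.

Some use of the particular limits is unavoidable. Recent preprints show that the
diffeomorphism type of a noncollapsing convergent sequence with $\sec\geq k$
stabilizes when $n\leq6$ \cite{GQT}, but need not when $n\geq7$ \cite{GGQTT}.

We keep the basic construction of \cite{PSW}, a map
$\Psi^\alpha:M_\alpha\to\R^m$ made of distance functions that imitates a
coordinate projection. We take $m=n-1$ for the purse and $m=n$ for the double
disk. The map splits $M_\alpha$ as
\[
\bigl(D^m\times S^{n-m}\bigr)\cup\bigl(S^{m-1}\times D^{n-m+1}\bigr).
\]
Three observations shorten the proof.

First, the rank of $\Psi^\alpha$ can be found one curve at a time, by applying
Toponogov's theorem forwards and backwards along the curve. This works equally
well at regular and singular points. It replaces the strained neighborhoods and
almost horizontal spaces of \cite{PSW}.

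Second, the fibers of the second piece have dimension at most two and nonempty
boundary, so their fundamental groups are free. Volume comparison shows that
these groups are generated by elements of finite order. The fibers are therefore
disks. This replaces Perelman's theorem and the Gluing Theorem.

Third, for the double disk these fibers are arcs, and arclength trivializes the
bundle equivariantly. Thus Theorem \ref{crosscap} comes out of the proof of
Theorem \ref{sphere}.

\begin{remark}
The distance coordinates and their smoothing go back to \cite{OSY}, and
decompositions of this kind to \cite{GW}. Odd coordinates on the double cover
appear in \cite{PSW2}. Lemma \ref{derivative} is a variant of familiar arguments
with opposite directions and semiconcave functions; compare
\cite[Lemma 5.6]{BGP}, \cite[Lemma 1.3.4]{Pet} and \cite[Lemma 2.1]{GQT}. Lemma
\ref{loops} is a local form of Anderson's estimate for short loops \cite{And}.
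The homotopy type of $\mathrm{Diff}(D^2)$ is used in \cite{PSW} as well.
\end{remark}

We fix notation in Section 2 and collect the tools in Section 3. Section 4
proves Theorems \ref{sphere} and \ref{crosscap} together.

\section{Conventions and Notations}

A \emph{segment} is a minimal geodesic with unit speed, and $B(q,R)$ is an open
metric ball. A \emph{$\delta$--approximation} is a map that changes distances by
at most $\delta$ and has $\delta$--dense image.

From now on the $M_\alpha$ are closed Riemannian $n$--manifolds with
$\sec M_\alpha\geq k$ that converge to a purse, double disk or crosscap $X$. We
fix $\delta_\alpha$--approximations $\theta_\alpha:M_\alpha\to X$ with
$0<\delta_\alpha\to0$, and write $x_\alpha\to x$ when
$\theta_\alpha(x_\alpha)\to x$. The volumes of the $M_\alpha$ have a positive
lower bound. For the Main Theorem this is part of the hypothesis, and in general
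it follows from \cite[Theorem 10.8]{BGP}. The letter $C$ denotes constants that
do not depend on $\alpha$.

Let $h$ be the solution of $h''+kh=1$ with $h(0)=h'(0)=0$. For $k=0,1,-1$ it is
$t^2/2$, $1-\cos t$, $\cosh t-1$, respectively. It is even, and it is strictly
increasing on the range of distances that occur. If a triangle in the space form
has sides $a,b,c$ and angle $\omega$ opposite $c$, the law of cosines reads
\begin{equation}\label{cosines}
h(c)=h(a)+h(b)-k\,h(a)h(b)-h'(a)h'(b)\cos\omega .
\end{equation}

The diffeomorphism type of a manifold glued from two pieces along their
boundaries is determined by the pieces and the gluing map. Cutting
$S^n\subset\R^m\times\R^{n-m+1}$ along $\{(a,b):|a|=|b|\}$ gives
\begin{equation}\label{standard}
S^n\cong\bigl(D^m\times S^{n-m}\bigr)\cup_{\mathrm{id}}
\bigl(S^{m-1}\times D^{n-m+1}\bigr).
\end{equation}
On both pieces the antipodal map is $(a,b)\mapsto(-a,-b)$.

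We use Ehresmann's theorem in the following form. A submersion from a compact
manifold to a closed manifold is a smooth fiber bundle if its restriction to the
boundary is also a submersion. Likewise, a smooth map from a closed manifold to
$\R^m$ is a trivial bundle over any closed ball of regular values.

\section{Basic Tools From Comparison Geometry and Topology}

We begin by moving functions from $X$ to the $M_\alpha$ while keeping a one-sided
Taylor estimate.

\begin{definition}
A \emph{lift} of a Lipschitz function $f:X\to\R$ is a sequence of smooth
functions $f^\alpha:M_\alpha\to\R$ such that
$|f^\alpha-f\circ\theta_\alpha|\leq C\delta_\alpha$, $|df^\alpha|\leq C$, and
\begin{equation}\label{taylor}
f^\alpha(y)\leq f^\alpha(x)+s\,df^\alpha(v)+C(s^2+\delta_\alpha)
\end{equation}
for every segment from $x$ to $y$ with length $s$ and initial vector $v$.
\end{definition}

\begin{lemma}\label{lifts}
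For every $q\in X$, the function $h\circ\dist(q,\cdot)$ has a lift.
\end{lemma}

\begin{proof}
For $z\in M_\alpha$ put $u_z=h\circ\dist(z,\cdot)$. These functions are uniformly
Lipschitz. Given $x$, the function $u_z$ is smooth near $x$ unless $z$ lies in
the cut locus of $x$, which has measure zero. For $z$ off that set, Toponogov's
hinge theorem, the first variation formula and \eqref{cosines} give
\begin{align*}
u_z(y)&\leq u_z(x)+h'(s)\,du_z(v)+\bigl(1-k\,u_z(x)\bigr)h(s)\\
&\leq u_z(x)+s\,du_z(v)+Cs^2 .
\end{align*}
Choose $q_\alpha$ with $\dist(\theta_\alpha(q_\alpha),q)\leq\delta_\alpha$, and
average $u_z$ over $z\in B(q_\alpha,\delta_\alpha)$. By dominated convergence the
average is $C^1$ and satisfies the same inequality. Let $f^\alpha$ be any smooth
function within $\delta_\alpha$ of it in the $C^1$ norm.
\end{proof}

Along a curve that is straight to first order, the one-sided estimate determines
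the derivative.

\begin{derivativelemma}\label{derivative}
Let $c$ be a curve in $X$, defined near $0$, such that
$\dist(c(s),c(t))/|s-t|\to1$ as $s,t\to0$. Let $x_\alpha\to c(0)$. Then there are
unit vectors $v_\alpha\in T_{x_\alpha}M_\alpha$ such that
\[
df^\alpha(v_\alpha)\longrightarrow(f\circ c)'(0)
\]
whenever $f^\alpha$ is a lift of $f$ and the derivative on the right exists.
\end{derivativelemma}

\begin{proof}
Put $t=t_\alpha=\bigl(\delta_\alpha+\dist(\theta_\alpha(x_\alpha),c(0))\bigr)^{1/2}$.
Then $t\to0$ and both summands are $o(t)$. Choose $y^\pm_\alpha$ with
$\dist(\theta_\alpha(y_\alpha^\pm),c(\pm t))\leq\delta_\alpha$, and let
$v_\alpha^\pm$ be the initial vector of a segment from $x_\alpha$ to
$y_\alpha^\pm$. We have
\[
\dist(x_\alpha,y_\alpha^\pm)=t+o(t),\qquad
\dist(y_\alpha^+,y_\alpha^-)=2t+o(t),
\]
so $|v_\alpha^++v_\alpha^-|\to0$ by Toponogov's theorem.

Let $\ell=(f\circ c)'(0)$. Since
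$f^\alpha(y^\pm_\alpha)-f^\alpha(x_\alpha)=\pm\ell t+o(t)$, Inequality
\eqref{taylor} gives $df^\alpha(v_\alpha^\pm)\geq\pm\ell-o(1)$. Hence
\[
\ell-o(1)\leq df^\alpha(v_\alpha^+)=-df^\alpha(v_\alpha^-)+o(1)\leq\ell+o(1),
\]
and we take $v_\alpha=v_\alpha^+$.
\end{proof}

The lower volume bound is used only in the next lemma.

\begin{looplemma}\label{loops}
For each $R>0$ there is an $\eta\in(0,R)$, independent of $\alpha$, with the
following property. If a connected open set $U\subset M_\alpha$ contains
$B(q,2R)$, then the image of $\pi_1(B(q,\eta),q)$ in $\pi_1(U,q)$ is generated by
elements of finite order.
\end{looplemma}

\begin{proof}
By the Bishop--Gromov inequality there is an integer $N$ such that
$N\vol B(q,R)>\vol\D(2R)$ for all $\alpha$ and all $q\in M_\alpha$. Put
$\eta=R/(3N)$. Cut a smooth loop in $B(q,\eta)$ into arcs shorter than $\eta$,
and join the division points to $q$ by segments. This writes it as a product of
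loops shorter than $3\eta$.

Suppose one such loop $\sigma$ has infinite order in $\pi_1(U,q)$. Let
$(\tilde U,\tilde q)$ be the Riemannian universal cover of $(U,q)$. For
$x\in B(q,R)$ and $0\leq j<N$, lift the path that traverses $\sigma^j$ and then a
fixed segment from $q$ to $x$. The endpoints are $N$ distinct preimages of $x$ in
$B(\tilde q,2R)$. Although $\tilde U$ may be incomplete, $\exp_{\tilde q}$ is
defined on the open $2R$--ball, so Bishop's inequality applies. Thus
\[
N\vol B(q,R)\leq\vol B(\tilde q,2R)\leq\vol\D(2R),
\]
contrary to the choice of $N$.
\end{proof}

For the crosscap we pass to double covers. Their convergence is known
(cf.\ \cite[Section 3]{PSW2}), and we include an elementary proof.

\begin{lemma}\label{covers}
If $N_\alpha\to C^n_{k,r}$ is a sequence of closed Riemannian manifolds, then for
large $\alpha$ there are Riemannian double covers $M_\alpha\to N_\alpha$ that
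converge to $\DD$. The approximations can be chosen so that
$\theta_\alpha\circ A=A\circ\theta_\alpha$, where $A$ also denotes the deck
involution of $M_\alpha$.
\end{lemma}

\begin{proof}
A segment from $z\in\DD$ to $Az$ meets the common boundary of the two disks at
some point $w$. So
\[
\dist(z,Az)=\dist(z,w)+\dist(z,Aw)\geq\dist(w,Aw)=2r.
\]
Hence, under the quotient map $\pi:\DD\to C^n_{k,r}$, the preimage of
$B(\pi z,r)$ is the disjoint union of $B(z,r)$ and $B(Az,r)$.

We may take the approximations $\phi:N_\alpha\to C^n_{k,r}$ to be continuous.
Indeed, embed the topological manifold $C^n_{k,r}\approx\R P^n$ in a Euclidean
space as a neighborhood retract, average the values of $\phi$ with a fine
partition of unity, and retract. The new error $\delta$ still tends to $0$, and
we assume $\delta<r/16$. Put
\[
M_\alpha=\{(x,z)\in N_\alpha\times\DD:\phi(x)=\pi(z)\},
\]
with $\theta(x,z)=z$ and $A(x,z)=(x,Az)$. This is a double cover of $N_\alpha$,
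and we give it the lifted metric. The map $\theta$ is continuous and equivariant,
and its image is $\delta$--dense. Let $a,b\in M_\alpha$ lie over
$\bar a,\bar b\in N_\alpha$.

If $\dist(a,b)\leq r/2$, then $\theta$ maps a segment from $a$ to $b$ into
$\pi^{-1}B(\phi\bar a,r)$, and hence into $B(\theta a,r)$. Therefore
\[
\dist(\theta a,\theta b)=\dist(\phi\bar a,\phi\bar b)\leq\dist(a,b)+\delta .
\]
Conversely, if $\dist(\theta a,\theta b)\leq r/4$, then a segment from $\bar a$
to $\bar b$ has length at most $r/2$. Its lift from $a$ cannot end at $Ab$,
because $\theta(Ab)\notin B(\theta a,r)$. So it ends at $b$, and
\[
\dist(a,b)\leq\dist(\theta a,\theta b)+\delta .
\]

For arbitrary $a,b$, cut a segment from $\theta a$ to $\theta b$ into boundedly
many pieces of length at most $r/8$, and move the division points by at most
$\delta$ into the image of $\theta$. The second estimate gives
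$\dist(a,b)\leq\dist(\theta a,\theta b)+C\delta$. In particular, the $M_\alpha$
are connected and have bounded diameter. Cutting up a segment from $a$ to $b$ and
using the first estimate now gives
$\dist(\theta a,\theta b)\leq\dist(a,b)+C\delta$.
\end{proof}

Our last tool is Smale's theorem that the diffeomorphisms of $D^2$ which are the
identity near the boundary form a contractible group \cite{Sm}; see \cite{LW} for
smooth families. After a choice of collar, a trivialization of the boundary of a
$D^2$--bundle reduces the structure group to this group. So the theorem has the
following standard form.

\begin{theorem}[Smale]\label{smale}
Let $E$ be a smooth $D^2$--bundle over $S^j$, $j\geq0$. Every smooth
trivialization $\partial E\cong S^j\times S^1$ extends to a smooth trivialization
$E\cong S^j\times D^2$.
\end{theorem}

\section{Purse and Crosscap Stability}

Let $o$ be the center of $\D(r)$, and identify the tangent space at $o$ with
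$\R^n$. In this section $M_\alpha\to X$, where $X$ is the double of a convex set
$K$ of one of two kinds:
\[
\begin{array}{lll}
X=\DD, & K=\D(r), & m=n;\\[3pt]
X=P^n_{k,r},\quad & K=\exp_o\{w:|w|\leq r,\ w_n\geq0\},\quad & m=n-1.
\end{array}
\]
Folding $X$ onto $K$ does not increase length, so both copies of $K$ are
isometrically embedded in $X$.

\subsection{The Model Map}

On either copy of $K$, define $\Psi:X\to\R^m$ by
\[
\Psi(\exp_o t\xi)=\frac{h'(t)}{h'(r)}\,(\xi_1,\dots,\xi_m),
\qquad |\xi|=1,\quad 0\leq t\leq r.
\]
For $1\leq i\leq m$, the points $p_{\pm i}=\exp_o(\pm re_i)$ belong to both
copies. The functions $f_{\pm i}=h\circ\dist(p_{\pm i},\cdot)$ are smooth on each
copy, and \eqref{cosines} gives
\begin{equation}\label{coordinates}
\Psi_i=\frac{f_{-i}-f_i}{2h'(r)^2}.
\end{equation}

Let $\mathcal S=\exp_o\{w\in\R^m\times\{0\}:|w|=r\}$. We divide $X$ into
\emph{strata}: the sphere $\mathcal S$, the interiors of the two copies of $K$
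and, for the purse, the flat and the round open faces of $\partial K$. Each
stratum is a smooth submanifold of the space form.

The map $\exp_ot\xi\mapsto h'(t)\xi/h'(r)$ takes the interior of $\D(r)$
diffeomorphically onto the open unit ball of $\R^n$, and the boundary
diffeomorphically onto the unit sphere. In these coordinates $\Psi$ is the
projection to $\R^m$. Consequently:
\begin{itemize}
\item[(i)] $\Psi$ is a submersion on each stratum other than $\mathcal S$;
\item[(ii)] $\Psi$ maps $\mathcal S$ diffeomorphically onto the unit sphere
$S^{m-1}$;
\item[(iii)] $\Psi_1\leq1$, with equality only at $p_1$.
\end{itemize}
Since $\dist(p_1,p_{-1})=2r$, Equation \eqref{coordinates} also shows that
\begin{itemize}
\item[(iv)] $\Psi_1>0$ on $B(p_1,r)$.
\end{itemize}

\subsection{Approximating the Model Map}

By Lemma \ref{lifts}, the $f_{\pm i}$ have lifts. Choose any lifts
$f^\alpha_{\pm i}$, and define $\Psi^\alpha:M_\alpha\to\R^m$ by
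\[
\Psi^\alpha_i=\frac{f^\alpha_{-i}-f^\alpha_i}{2h'(r)^2}.
\]
Then $\Psi^\alpha-\Psi\circ\theta_\alpha\to0$ uniformly. The Derivative Lemma
applies to every smooth unit speed curve in a stratum, and the vectors it
provides work for all the $f_{\pm i}$ at once. This gives the following.

\begin{lemma}\label{rank}
Suppose $x_\alpha\to x$, and let $Z$ be the stratum that contains $x$. Every
vector in $d(\Psi|_Z)(T_xZ)$ is a limit of vectors in
$d\Psi^\alpha(T_{x_\alpha}M_\alpha)$.
\end{lemma}

\subsection{The Bundle Decomposition}

For $\rho\in(0,1)$, set
\[
E_D^\alpha=\{|\Psi^\alpha|\leq\rho\},\qquad
E_A^\alpha=\{|\Psi^\alpha|\geq\rho\},\qquad
g^\alpha=\frac{\Psi^\alpha}{|\Psi^\alpha|}:E_A^\alpha\to S^{m-1}.
\]
Both stability theorems follow from the next two lemmas.

\begin{bundlelemma}\label{bundle}
Fix $\rho\in(0,1)$. For large $\alpha$, the map
$\Psi^\alpha/\rho:E_D^\alpha\to D^m$ is a trivial bundle whose fiber is a nonempty
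closed manifold $L$, and $g^\alpha$ is a fiber bundle. On
$\partial E_A^\alpha=\partial E_D^\alpha\cong S^{m-1}\times L$, the map $g^\alpha$
is the projection to $S^{m-1}$.
\end{bundlelemma}

\begin{disklemma}\label{disk}
There is a $\rho\in(0,1)$ such that, for large $\alpha$, every fiber of
$g^\alpha$ is diffeomorphic to $D^{n-m+1}$. In particular, $L\cong S^{n-m}$.
\end{disklemma}

\begin{proof}[Proof of Theorem \ref{sphere} assuming the Bundle and Disk Lemmas]
Fix a trivialization $E_D^\alpha\cong D^m\times S^{n-m}$. It trivializes the
boundary of the disk bundle $E_A^\alpha$. By \eqref{standard}, we need only extend
this boundary trivialization over $E_A^\alpha$. If $m=n-1$, Theorem \ref{smale}
does so.

If $m=n$, then $E_D^\alpha\cong D^n\times\{-1,1\}$, and the fiber of $g^\alpha$
over $u$ is an arc from $(u,-1)$ to $(u,1)$. Parametrize it by $[-1,1]$ with
constant speed. These parametrizations depend smoothly on $u$ and give the
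required extension $E_A^\alpha\cong S^{n-1}\times[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crosscap} assuming the Bundle and Disk Lemmas]
Call the given manifolds $N_\alpha$, and let $M_\alpha\to\DD$ be their double
covers from Lemma \ref{covers}. Since $f_{-i}=f_i\circ A$ and $\theta_\alpha$ is
equivariant, we may take $f^\alpha_{-i}=f^\alpha_i\circ A$. Then
$\Psi^\alpha\circ A=-\Psi^\alpha$.

Use the trivializations of the preceding proof. As $A$ has no fixed point, it
exchanges the two points of $(\Psi^\alpha)^{-1}(0)$. So it acts on
$E_D^\alpha\cong D^n\times\{-1,1\}$ by $(a,b)\mapsto(-a,-b)$. It also maps the arc
over $u$ isometrically onto the arc over $-u$, reversing its direction. So it acts
on $E^\alpha_A\cong S^{n-1}\times[-1,1]$ by the same formula. By
\eqref{standard}, $N_\alpha=M_\alpha/A$ and $S^n/\{\pm\mathrm{id}\}$ are glued from
the same two pieces by the same map.
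\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of the Bundle Lemma]
We claim that, for large $\alpha$, $\Psi^\alpha$ is a submersion at every point of
$E_D^\alpha$, and $\Psi^\alpha/|\Psi^\alpha|$ is a submersion at every point of
$E_A^\alpha$. The second condition at a point $y$ says that $\Psi^\alpha(y)$ and
$d\Psi^\alpha(T_yM_\alpha)$ together span $\R^m$.

Otherwise, along a subsequence, one of the conditions fails at points
$x_\alpha\to x$. If $x\notin\mathcal S$, then by (i) and Lemma \ref{rank},
$d\Psi^\alpha$ is onto at $x_\alpha$ for large $\alpha$, and neither condition
fails. If $x\in\mathcal S$, then by (ii), $\Psi^\alpha(x_\alpha)$ tends to the
unit vector $\Psi(x)$, so $x_\alpha\notin E_D^\alpha$ for large $\alpha$. By (ii)
and Lemma \ref{rank}, every vector orthogonal to $\Psi(x)$ is a limit of vectors
in $d\Psi^\alpha(T_{x_\alpha}M_\alpha)$. So the second condition holds at
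$x_\alpha$ for large $\alpha$. This proves the claim.

By Ehresmann's theorem, $E_D^\alpha\cong D^m\times L$. This set is nonempty
because $\Psi(o)=0$. On its boundary $g^\alpha=\Psi^\alpha/\rho$ is the projection
to $S^{m-1}$, which is a submersion. So Ehresmann's theorem applies to $g^\alpha$
too.
\end{proof}

\begin{proof}[Proof of the Disk Lemma]
Every component of $S^{m-1}$ contains $e_1$ or $-e_1$. We treat the fiber
$F=(g^\alpha)^{-1}(e_1)$; the argument for $-e_1$ is symmetric.

Take $\eta$ from the Short Loop Lemma with $R=r/4$. By (iii), we can choose
$\rho\in(0,1)$ larger than the maximum of $\Psi_1$ on $X\setminus B(p_1,\eta/2)$.
Let $q_\alpha\to p_1$ and $U=\{\Psi_1^\alpha>0\}$. Since $\Psi^\alpha_1\geq\rho$ on
$F$, uniform convergence and (iv) give
\begin{equation}\label{nested}
F\subset B(q_\alpha,\eta)\subset B(q_\alpha,r/2)\subset U
\end{equation}
for large $\alpha$.

The set $U$ deformation retracts onto $F$. To see this, first push
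\[
U\cap E_D^\alpha\cong\{a\in D^m:a_1>0\}\times L
\]
radially outward in the first factor. This deforms $U$ onto $U\cap E_A^\alpha$,
which is the part of the bundle $g^\alpha$ over the open hemisphere about $e_1$.
That part is a product, so it deforms onto $F$.

Since $B(q_\alpha,\eta)$ is connected, \eqref{nested} now shows that $U$ and $F$
are connected and that $\pi_1(B(q_\alpha,\eta))\to\pi_1(U)$ is onto. By the Short
Loop Lemma, $\pi_1(F)\cong\pi_1(U)$ is generated by elements of finite order.

On the other hand, $F$ is a compact manifold of dimension $n-m+1\leq2$ with
boundary $L\neq\emptyset$. So $\pi_1(F)$ is free, and a free group has no torsion.
Hence $F$ is simply connected, and it is an arc or a $2$--disk.
\end{proof}

Theorems \ref{sphere} and \ref{crosscap} are now proved, and with them the Main
Theorem.

\end{document}
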